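\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand\R{{\mathbb R}}
\newcommand\X{{\mathcal X}}
\newcommand\Z{{\mathcal Z}}
\newcommand\LL{{\mathcal L}}
\newcommand\M{{\mathcal M}}
\newcommand\dd{\,{\rm d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the parabolic-elliptic limit\\
for the Keller--Segel system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biler and Brandolese proved that small solutions of the doubly parabolic
Keller--Segel system in the plane converge, in strong scale invariant norms, to
solutions of the parabolic-elliptic system as the relaxation time $\tau$ tends
to zero. We give an elementary proof that uses no regularity of the solutions.
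It rests on the semigroup law and a linear change of variables. It also gives
the rate $\tau^{1/2}$, which we show to be optimal.
\end{abstract}

\section{Introduction}

The Keller--Segel model describes cells, of density $u$, which diffuse and drift
up the gradient of a chemical, of concentration $\varphi$, that they produce
themselves. If the chemical reaches equilibrium at once, the model is the
parabolic-elliptic system
\begin{equation}
\left\{
\begin{aligned}
&u_t=\Delta u-\dv(u\nabla\varphi),\\
&0=\Delta\varphi+u,\\
&u(0)=u_0,
\end{aligned}
\right.
\qquad x\in\R^2,\ t>0.
\tag{PE}
\end{equation}
If it has a relaxation time $\tau>0$, one obtains the parabolic-parabolic system
\begin{equation}
\left\{
\begin{aligned}
&u_t=\Delta u-\dv(u\nabla\varphi),\\
&\tau\varphi_t=\Delta\varphi+u,\\
&u(0)=u_0,\quad\varphi(0)=0,
\end{aligned}
\right.
\qquad x\in\R^2,\ t>0.
\tag{PP}
\end{equation}
This note concerns the convergence, as $\tau\searrow0$, of the solution $u^\tau$
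of (PP) to the solution $u$ of (PE).

\medskip
Raczy\'nski \cite{AR} proved such a convergence for small pseudomeasure data,
working in Fourier variables. Biler and Brandolese \cite[Theorem~4.1]{BB} proved
it in the space $\X$ of functions bounded by a multiple of $(t+|x|^2)^{-1}$, for
all $u_0$ such that $e^{t\Delta}u_0$ is small in $\X$. They observed that their
proof gives the rate $\tau^{1/2-\delta}$, under a smallness condition depending
on $\delta>0$. They also obtained convergence in $L^1$ and in shift invariant
spaces of local measures, uniformly in time \cite[Theorem~4.2]{BB}.

The limit has since been studied in other settings. See Lemari\'e-Rieusset
\cite{LR13} for critical Morrey spaces, Kurokiba and Ogawa \cite{KO} for critical
Lebesgue--Bochner spaces, and \cite{Miz,WWX} for bounded domains. Recently,
de~Andrade and Planas \cite{AP} extended the strategy of \cite{BB} to higher
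dimensions, fractional diffusion and nonzero $\varphi(0)$. For the two systems
above, their Theorem~2.5 gives the rate $\tau^\gamma$ in $\X$ for each
$\gamma<\frac14$.

\medskip
The heart of the problem is to compare the fields $W_\tau u$ and $W_0u$, that is,
the gradients $\nabla\varphi$ which the parabolic and the elliptic equation
produce from the same density $u$. In \cite{BB} this takes three steps. A second
fixed point argument bounds $\nabla u$ in Lorentz spaces. That bound and kernel
estimates for $(-\Delta)^{1/2}$ show that $u$ is H\"older continuous in time.
Finally, as in \cite{AR}, the time integral in $W_\tau u$ is cut at a point
depending on $\tau$.

We need none of these steps. Both $W_\tau$ and the Duhamel formula for $u$ are
made of the same heat semigroup. When one is inserted into the other, $\tau$
survives only in a factor $1-\tau$ and in the upper limits of integration; see
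\eqref{key}. The comparison then reduces to the tails of two convergent
integrals.

\medskip
The paper is self-contained, and all the kernel estimates follow from H\"older's
inequality and scaling. In Section~\ref{sec2} we construct the solutions of both
systems at once, from one convolution inequality. In Section~\ref{sec3} we prove
the two convergence theorems of \cite{BB}, with the rate $\tau^{1/2}$
(Theorems~\ref{main} and~\ref{strong}). The function spaces, the contraction
scheme and the reduction to an estimate of $W_\tau u-W_0u$ are those of
\cite{BB}; the reduction goes back to \cite{AR}. Section~\ref{sec4}, which is not
needed for the rest, shows that the exponent $\frac12$ cannot be improved.

\section{The parabolic-elliptic and parabolic-parabolic systems}
\label{sec2}

Let $g_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$ be the kernel of $e^{t\Delta}$, and put
$\rho_t(x)=(t+|x|^2)^{-1}$. By scaling,
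\begin{equation}\label{scal}
\|\nabla^kg_t\|_p=c_{k,p}\,t^{-1-\frac k2+\frac1p},
\qquad
\|\rho_t\|_{4/3}=c\,t^{-\frac14}.
\end{equation}
The letter $C$ denotes absolute constants. We use the Banach spaces $\X$ of Borel
functions, $\Z$ of Borel vector fields and $E$ of tempered distributions given by
the norms
\[
\|v\|_\X=\sup_{x\in\R^2,\,t>0}\frac{|v(x,t)|}{\rho_t(x)},\qquad
\|w\|_\Z=\sup_{x\in\R^2,\,t>0}t^{\frac12}|w(x,t)|,
\]
and $\|u_0\|_E=\|e^{t\Delta}u_0\|_\X$. For $\tau\ge0$, with the convention
$t/0=\infty$, set
\begin{equation}\label{ops}
\begin{split}
D(F)(t)&=\int_0^t\dv e^{(t-s)\Delta}F(s)\dd s,\\
W_\tau v(t)&=\int_0^{t/\tau}\nabla e^{\sigma\Delta}v(t-\tau\sigma)\dd\sigma.
\end{split}
\end{equation}
This form of $W_\tau$ appears also in \cite[(2.11), (2.13)]{AP}. For $\tau>0$ the
substitution $s=t-\tau\sigma$ gives
$W_\tau v(t)=\frac1\tau\int_0^t\nabla e^{\frac{t-s}{\tau}\Delta}v(s)\dd s$, the
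gradient of the solution of $\tau\varphi_t=\Delta\varphi+v$, $\varphi(0)=0$. For
$\tau=0$ we have $W_0=\nabla(-\Delta)^{-1}$, because
$\int_0^\infty\nabla g_\sigma(x)\dd\sigma=-x/(2\pi|x|^2)$. Thus the mild
solutions of (PP), for $\tau>0$, and of (PE), for $\tau=0$, are the solutions of
\begin{equation}\label{mild}
u^\tau=e^{t\Delta}u_0-D(u^\tau\,W_\tau u^\tau).
\end{equation}
The right hand side does not change when $u^\tau$ is modified on a null set, so
it makes no difference that \cite{BB} uses essential suprema.

\begin{theorem}[{\cite[Theorems 2.1 and 3.1]{BB}}]\label{exist}
There is an absolute constant $\epsilon>0$ such that, for $\|u_0\|_E<\epsilon$
and every $\tau\ge0$, equation \eqref{mild} has exactly one solution with
$\|u^\tau\|_\X\le2\epsilon$. It satisfies $\|u^\tau\|_\X\le2\|u_0\|_E$.
\end{theorem}

One inequality controls both operators in \eqref{ops}.

\begin{lemma}\label{conv}
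For all $s,\sigma>0$ we have, pointwise on $\R^2$,
\[
|\nabla g_\sigma|*\rho_s\le
C\sigma^{-\frac12}\Bigl(1+\frac\sigma s\Bigr)^{\frac14}\rho_{s+\sigma}.
\]
\end{lemma}

\begin{proof}
Both sides are multiplied by $\lambda^{-3}$ when $(x,s,\sigma)$ is replaced by
$(\lambda x,\lambda^2s,\lambda^2\sigma)$, so we may assume $s+\sigma=1$. Then
\[
(1+|z|^2)|\nabla g_\sigma(z)|\le C\sigma^{-\frac12}g_{2\sigma}(z),
\qquad
(1+|y|^2)\rho_s(y)\le1+\rho_s(y).
\]
Since $1+|x|^2\le2(1+|x-y|^2)(1+|y|^2)$, it follows that
\[
(1+|x|^2)\,(|\nabla g_\sigma|*\rho_s)(x)
\le C\sigma^{-\frac12}\bigl(1+(g_{2\sigma}*\rho_s)(x)\bigr).
\]
If $s\ge\frac12$, the last convolution is at most $\|\rho_s\|_\infty\le2$.
Otherwise $\sigma>\frac12$, and it is at most
$\|g_{2\sigma}\|_4\|\rho_s\|_{4/3}\le Cs^{-1/4}$.
\end{proof}

\begin{lemma}\label{bounds}
There is an absolute constant $K$ such that, for all $\tau\ge0$,
\[
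\|D(vw)\|_\X\le K\|v\|_\X\|w\|_\Z,
\qquad
\|W_\tau v\|_\Z\le K\|v\|_\X.
\]
\end{lemma}

\begin{proof}
Let $\|v\|_\X=\|w\|_\Z=1$. Lemma~\ref{conv} with $\sigma=t-s$ gives
\[
|D(vw)(x,t)|\le
C\rho_t(x)\,t^{\frac14}\int_0^t(t-s)^{-\frac12}s^{-\frac34}\dd s\le C\rho_t(x).
\]
Next use Lemma~\ref{conv} with $s=t-\tau\sigma$, and the bound
$\rho_{s+\sigma}\le(s+\sigma)^{-1}$. The variable $r=\sigma/s$ runs over
$(0,\infty)$, and ${\rm d}\sigma=t^{-1}s^2\dd r$. Hence
\[
|W_\tau v(x,t)|
\le C\int_0^{t/\tau}\frac{{\rm d}\sigma}{\sigma^{1/2}\,s\,(1+\sigma/s)^{3/4}}
=\frac Ct\int_0^\infty\frac{s^{1/2}\dd r}{r^{1/2}(1+r)^{3/4}}
\le Ct^{-\frac12},
\]
because $s\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Take $\epsilon=1/(8K^2)$ and any $R$ with $2\|u_0\|_E\le R\le2\epsilon$. On the
ball $\|v\|_\X\le R$, the map $v\mapsto e^{t\Delta}u_0-D(v\,W_\tau v)$ is bounded
by $\frac R2+K^2R^2\le R$ and has Lipschitz constant at most $2K^2R\le\frac12$.
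Apply the contraction principle with $R=2\|u_0\|_E$ and with $R=2\epsilon$.
\end{proof}

\section{The limit $\tau\searrow0$}
\label{sec3}

From now on $\|u_0\|_E<\epsilon=1/(8K^2)$, and $u^\tau$ is the solution given by
Theorem~\ref{exist}. We write $w^\tau=W_\tau u^\tau$ for its chemical gradient,
and $u=u^0$, $w=w^0$ in the case of (PE).

\subsection{A formula for the chemical gradient}

The next proposition is the main step. The only property of the flux $uw$ that
it uses is its size.

\begin{proposition}\label{prop}
Let $0<\tau<1$ and $H_\tau(t)=-\int_{t/\tau}^\infty\nabla e^{r\Delta}u_0\dd r$.
Then
\[
\|H_\tau\|_\Z\le C\tau^{\frac12}\|u_0\|_E,
\qquad
\|W_\tau u-W_0u-H_\tau\|_\Z\le C\tau^{\frac34}\|u_0\|_E.
\]
\end{proposition}

\begin{proof}
Put $F=uw$, so that $u=e^{t\Delta}u_0-D(F)$ and
$|F(s)|\le C\|u_0\|_E\,s^{-1/2}\rho_s$. By H\"older's inequality and
\eqref{scal},
\begin{align}
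\|\nabla e^{r\Delta}u_0\|_\infty
&\le\|\nabla g_{r/2}\|_1\|e^{\frac r2\Delta}u_0\|_\infty
\le C\|u_0\|_E\,r^{-\frac32},\label{b1}\\
\|\nabla\dv e^{r\Delta}F(s)\|_\infty
&\le\|\nabla^2g_r\|_4\|F(s)\|_{4/3}
\le C\|u_0\|_E\,r^{-\frac74}s^{-\frac34}.\label{b2}
\end{align}
Integrating \eqref{b1} gives the bound for $H_\tau$.

Write the Duhamel formula for $u$ at time $t-\tau\sigma$ and apply
$\nabla e^{\sigma\Delta}$. By the semigroup law,
\begin{equation*}
\begin{split}
\nabla e^{\sigma\Delta}u(t-\tau\sigma)
={}&\nabla e^{(t+(1-\tau)\sigma)\Delta}u_0\\
&-\int_0^{t-\tau\sigma}\nabla\dv e^{(t-s+(1-\tau)\sigma)\Delta}F(s)\dd s.
\end{split}
\end{equation*}
Now integrate over $0<\sigma<t/\tau$. In the first term substitute
$r=t+(1-\tau)\sigma$. In the second, integrate first over
$0<\sigma<(t-s)/\tau$ and substitute $r=t-s+(1-\tau)\sigma$. We obtain
\begin{equation}\label{key}
\begin{split}
(1-\tau)\,W_\tau u(t)
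={}&\int_t^{t/\tau}\nabla e^{r\Delta}u_0\dd r\\
&-\int_0^t\!\int_{t-s}^{(t-s)/\tau}\nabla\dv e^{r\Delta}F(s)\dd r\dd s.
\end{split}
\end{equation}
The computation holds also for $\tau=0$, with infinite upper limits. Fubini's
theorem is justified by \eqref{b2} and the case $\theta=1$ of
\begin{equation}\label{tail}
\int_0^t\!\int_{(t-s)/\theta}^\infty r^{-\frac74}s^{-\frac34}\dd r\dd s
=\frac43\,\theta^{\frac34}\int_0^t(t-s)^{-\frac34}s^{-\frac34}\dd s
=C\theta^{\frac34}t^{-\frac12}.
\end{equation}
Subtract from \eqref{key} the same formula with $\tau=0$:
\[
(W_\tau u-W_0u-H_\tau)(t)
=\tau W_\tau u(t)
+\int_0^t\!\int_{(t-s)/\tau}^\infty\nabla\dv e^{r\Delta}F(s)\dd r\dd s.
\]
The first term on the right has $\Z$-norm at most $2K\tau\|u_0\|_E$, by
Lemma~\ref{bounds}. The second has $\Z$-norm at most $C\tau^{3/4}\|u_0\|_E$, by
\eqref{b2} and \eqref{tail} with $\theta=\tau$.
\end{proof}

\begin{remark}
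Formula \eqref{key} expresses a diagonalization. If $u_t=\Delta u-\dv F$ and
$\tau\psi_t=\Delta\psi+u$, then $z=u+(1-\tau)\Delta\psi$ solves
$z_t=\tau^{-1}\Delta z-\dv F$, a heat equation with large diffusivity. Changes of
unknown that isolate a fast mode are a familiar device in relaxation limits; cf.\
\cite{CHS} for a hyperbolic model of chemotaxis. The term $H_\tau$ is the
counterpart of the initial layer identified in \cite[Theorem~2.5(c)]{AP}, a
statement which excludes the classical planar case.
\end{remark}

\subsection{Convergence in the space $\X$}

We can now prove \cite[Theorem 4.1]{BB}, together with a rate.

\begin{theorem}\label{main}
Let $\|u_0\|_E<\epsilon$, with the absolute constant $\epsilon$ of
Theorem~\ref{exist}. Then $u^\tau\to u$ in $\X$ as $\tau\searrow0$. More
precisely, for all $\tau>0$,
\[
\|u^\tau-u\|_\X\le C\tau^{\frac12}\|u_0\|_E^2,
\qquad
\|w^\tau-w\|_\Z\le C\tau^{\frac12}\|u_0\|_E.
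\]
\end{theorem}

\begin{proof}
Put $d^\tau=u^\tau-u$ and $h^\tau=W_\tau u-W_0u$. We have
$\|h^\tau\|_\Z\le C\tau^{1/2}\|u_0\|_E$, by Proposition~\ref{prop} if $\tau<1$
and by Lemma~\ref{bounds} if $\tau\ge1$. Subtracting the equations \eqref{mild}
gives
\begin{equation}\label{diff}
d^\tau=-D(d^\tau w^\tau)-D\bigl(u\,(w^\tau-w)\bigr),
\qquad
w^\tau-w=W_\tau d^\tau+h^\tau.
\end{equation}
Therefore, by Lemma~\ref{bounds},
\begin{equation}\label{absorb}
\|d^\tau+D(uh^\tau)\|_\X
\le K^2\bigl(\|u^\tau\|_\X+\|u\|_\X\bigr)\|d^\tau\|_\X
\le\tfrac12\|d^\tau\|_\X.
\end{equation}
So $\|d^\tau\|_\X\le2K\|u\|_\X\|h^\tau\|_\Z$, which gives the first estimate. The
second follows from $\|w^\tau-w\|_\Z\le K\|d^\tau\|_\X+\|h^\tau\|_\Z$.
\end{proof}

\subsection{Convergence in stronger topologies}

Let $\LL$ be a Banach space of local measures, continuously embedded in
$\mathcal D'(\R^2)$, which is stable under convolution with $k\in L^1(\R^2)$ and
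under multiplication by $h\in\mathcal C_0(\R^2)$, with
\begin{equation}\label{L}
\|k*f\|_\LL\le C_\LL\|k\|_1\|f\|_\LL,
\qquad
\|hf\|_\LL\le C_\LL\|h\|_\infty\|f\|_\LL.
\end{equation}
Here and below $C_\LL$ denotes constants depending only on $\LL$. The shift
invariant Banach spaces of local measures of \cite[Ch.~4]{LR} have these
properties, and so does $L^p$ for $1\le p\le\infty$. The next result therefore
contains \cite[Theorem~4.2]{BB}. For $\LL=L^1$ it removes the assumption made
there that $u_0$ be nonnegative or small in $L^1$.

\begin{theorem}\label{strong}
There is $\tilde\epsilon\in(0,\epsilon]$, depending only on $\LL$, such that if
$u_0\in E\cap\LL$ and $\|u_0\|_E<\tilde\epsilon$, then for all $\tau\ge0$
\begin{gather*}
\sup_{t>0}\|u^\tau(t)\|_\LL\le C_\LL\|u_0\|_\LL,\\
\sup_{t>0}\|u^\tau(t)-u(t)\|_\LL\le C_\LL\,\tau^{\frac12}\|u_0\|_E\|u_0\|_\LL.
\end{gather*}
\end{theorem}

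\begin{proof}
Let $\M$ be the Banach space of bounded, strongly measurable maps
$v\colon(0,\infty)\to\LL$, with $\|v\|_\M=\sup_{t>0}\|v(t)\|_\LL$. By \eqref{L},
$\|e^{t\Delta}u_0\|_\M\le C_\LL\|u_0\|_\LL$.

The integrand defining $w^\tau(t)$ in \eqref{ops} is a convolution of two $L^2$
functions, and the integral converges in the sup norm by the proof of
Lemma~\ref{bounds}. So $w^\tau$ takes its values in $\mathcal C_0$. Any $h\in\Z$
with values in this separable space is strongly measurable. For such $h$ and for
$v\in\M$, the integral $D(vh)(t)$ is a Bochner integral in $\LL$. From
\eqref{scal}, \eqref{L} and $\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s=\pi$ we get
\begin{equation}\label{DM}
\|D(vh)\|_\M\le K_\LL\|v\|_\M\|h\|_\Z,
\end{equation}
with $K_\LL$ depending only on $\LL$.

Take $\tilde\epsilon=\min\{\epsilon,1/(4KK_\LL)\}$. As
$\|w^\tau\|_\Z\le2K\tilde\epsilon$, the affine map
$v\mapsto e^{t\Delta}u_0-D(vw^\tau)$ has Lipschitz constant at most $\frac12$
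both in $\X$ and in $\M$. Its iterates starting from $0$ converge in both spaces,
hence in $\mathcal D'$ at each time, so the two limits agree. The limit in $\X$
is the fixed point $u^\tau$. Thus $u^\tau\in\M$ and
$\|u^\tau\|_\M\le2\|e^{t\Delta}u_0\|_\M$. Finally, \eqref{diff} and \eqref{DM}
give
\[
\|d^\tau\|_\M\le\tfrac12\|d^\tau\|_\M+K_\LL\|u\|_\M\|w^\tau-w\|_\Z,
\]
and Theorem~\ref{main} completes the proof.
\end{proof}

\section{Optimality of the convergence rate}
\label{sec4}

Proposition~\ref{prop} singles out $H_\tau$ as the leading term of
$W_\tau u-W_0u$. For suitable homogeneous data, this term acts as a spatially
constant drift of size $(\tau/t)^{1/2}$.

\begin{theorem}\label{sharp}
Let $u_0=\eta\,\partial_1(|x|^{-1})$, in the sense of distributions. If $\eta>0$
is small enough, then $\|u_0\|_E<\epsilon$ and
\[
\liminf_{\tau\searrow0}\ \tau^{-\frac12}\|u^\tau-u\|_\X>0.
\]
\end{theorem}

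\begin{proof}
As $u_0$ is homogeneous of degree $-2$, we have
$e^{t\Delta}u_0(x)=t^{-1}U(x/\sqrt t)$ with $U=g_1*u_0$. Moreover, $u_0/\eta$ is
the sum of a compactly supported distribution and a function bounded by
$C\rho_1$. Hence $|U|\le C\eta\rho_1$, that is, $\|u_0\|_E\le C\eta$. The vector
$b=\nabla U(0)$ is not zero, since by symmetry
\[
b_1=\frac\eta2\int\frac{\Delta g_1(y)}{|y|}\dd y
=\frac\eta2\,\frac{\rm d}{{\rm d}t}\Big|_{t=1}\int\frac{g_t(y)}{|y|}\dd y
=-\frac{\eta\sqrt\pi}8.
\]
For each $(x,t)$, as $\tau\searrow0$,
\[
\tau^{-\frac12}H_\tau(x,t)
=-\int_t^\infty r^{-\frac32}\,\nabla U\bigl(x\sqrt{\tau/r}\,\bigr)\dd r
\longrightarrow-2t^{-\frac12}b.
\]
By Proposition~\ref{prop}, the fields $\tau^{-1/2}h^\tau$ have the same pointwise
limit and are bounded in $\Z$. By dominated convergence,
$\tau^{-1/2}D(uh^\tau)$ tends pointwise to $V=-2D(t^{-1/2}u\,b)$. Now
\eqref{absorb} gives $\|D(uh^\tau)\|_\X\le\frac32\|d^\tau\|_\X$, so
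\[
\liminf_{\tau\searrow0}\ \tau^{-\frac12}\|d^\tau\|_\X\ge\tfrac23\|V\|_\X.
\]
It remains to see that $V\ne0$. In the sense of distributions,
$V_t-\Delta V=-2t^{-1/2}\,b\cdot\nabla u$. If $V=0$, then $u$ is invariant under
translations in the direction of $b$. Since $u$ decays in space, $u=0$ almost
everywhere. Then \eqref{mild} gives $U=0$, which contradicts $b\ne0$.
\end{proof}

\end{document}
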